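\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\orb}[1]{\delta_{e^{#1}}^\natural}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf A short proof of the criterion for the product formula\\[1mm]
on non-compact Grassmannians}
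\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Graczyk and Sawyer determined when the convolution $\orb{X}\star\orb{Y}$ of two orbital measures has a density on $\SO_0(p,q)/\SO(p)\times\SO(q)$, $q>p$, and on its complex and quaternionic analogues. We give a short, self-contained proof of their sharp criterion. The sufficiency, which is the difficult direction, comes down to the injectivity of two kinds of linear maps, and we check each kind on a signed permutation matrix. There is no induction on $p$ or $q$ and no computation with root vectors, and the three fields are treated at once. The same argument applies to convolutions with any number of factors.
\end{abstract}

\section{Introduction}

Let $q>p\ge1$ and let $G/K$ be one of the non-compact Grassmannians
\begin{gather*}
\SO_0(p,q)/\SO(p)\times\SO(q),\qquad
\SU(p,q)/\mathbf{S}(\mathbf{U}(p)\times\mathbf{U}(q)),\\
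\Symp(p,q)/\Symp(p)\times\Symp(q).
\end{gather*}
These symmetric spaces have root systems of type $B_p$ or $BC_p$. Our general notation is that of \cite{Helga0,Helga}.

The orbital measure of $X\in\fa$ is $\orb{X}=m_K\star\delta_{e^X}\star m_K$, where $m_K$ is the Haar probability measure of $K$. Let $\mu_{X,Y}$ be the image of $m_{X,Y}=\orb{X}\star\orb{Y}$ under the Cartan projection $G\to\overline{\fa^+}$. The spherical functions satisfy
\begin{align*}
\phi_\lambda(e^X)\,\phi_\lambda(e^Y)=\int_{\overline{\fa^+}}\phi_\lambda(e^H)\,d\mu_{X,Y}(H),
\end{align*}
and one asks whether this product formula has a kernel, that is, whether $\mu_{X,Y}$ has a density. Integration in polar coordinates shows that it does exactly when $m_{X,Y}$ is absolutely continuous on $G$.

Graczyk and Sawyer showed that the kernel exists when $X$ is regular and $Y\neq0$ \cite{GS03}, and they settled the case of two singular elements for the spaces of type $A_n$ \cite{GS10}. For the Grassmannians, the main theorem of their paper \cite{GS13} says that $m_{X,Y}$ is absolutely continuous if and only if $X$ and $Y$ are \emph{eligible}. This is an inequality between the multiplicities of their coordinates (Definition~\ref{defEligible}). Their proof of sufficiency begins with a computation in $\SO_0(2,3)$. It continues with an induction on $p$ for $q=p+1$, in which spans of root vectors are perturbed in several steps, and ends with a second induction on $q$. They treated $q=p$ in \cite{GS14}. Gupta and Hare \cite{GH} extended the criterion to any number of factors and to all the classical spaces of Cartan type III. Their proof combines a reduction to root multiplicity one, an induction, and a separate combinatorial test for the base cases, motivated by the work of Wright \cite{Wright}.

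Here we prove the theorem of \cite{GS13} directly (Theorem~\ref{Main}). The density exists if and only if, for some $k\in K$, no nonzero $Z\in\fp$ commutes with both $X$ and $kYk^{-1}$ (Proposition~\ref{criterion}). Our idea is to look at the \emph{matrix product} $XZ$, where $X$ is the matrix of smaller rank. For almost every $k$, the two commutation relations force $XZ=0$, whether or not the pair is eligible (Lemma~\ref{shift}). Eligibility then says that the rank of $X$ is large enough for $X$ to be injective on the relevant spaces of eigenvectors of $kYk^{-1}$, and this gives $Z=0$ (Lemma~\ref{reverse}).

These two lemmas replace the inductions, and we have not found them in the literature. The other ingredients are known in substance, and we prove them for completeness. Proposition~\ref{criterion} is the dual form of a tangent space criterion that goes back to Ragozin \cite{Ragozin}; see \cite{AG,GS13,GS14}, \cite[Proposition 1]{GH} and, for the use of centralizers, \cite{Wright}. The passage from one $k$ to generic $k$ is standard in this subject. The necessity of eligibility (Proposition~\ref{Necessary}) rests on the same count of eigenvalue multiplicities as in \cite{GS13}. In Section~\ref{appl} we show that the two lemmas also yield the results of \cite{GS13,GH} on longer convolutions on these spaces.

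\section{Basic properties}

Let $\F=\mathbf R$, $\mathbf C$ or $\mathbf H$, according to the space. Matrices act on columns, scalars act on the right, and dimensions of spaces of columns are taken over $\F$. Write $\F^{p+q}=E^+\oplus E^-$, where $E^+=\F^p$ has the standard basis $e_1,\dots,e_p$ and $E^-=\F^q$ has the standard basis $f_1,\dots,f_q$.

The group $K$ is connected and consists of unitary matrices preserving $E^+$ and $E^-$. Since it contains $\SO(p)\times\SO(q)$, any permutation of the $e_i$ together with any permutation of the $f_j$ is realized, up to signs, by an element of $K$.

In the Cartan decomposition $\fg=\fk\oplus\fp$, the space $\fp$ consists of the matrices
\begin{align*}
\left[\begin{array}{cc}0&B\\ B^*&0\end{array}\right],\qquad B\in\F^{p\times q}.
\end{align*}
These are the Hermitian matrices that map $E^+$ into $E^-$ and $E^-$ into $E^+$. The kernel of such a matrix is the sum of its intersections with $E^+$ and $E^-$. The element $X\in\fa$ with real coordinates $x_1,\dots,x_p$ is given by
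\begin{align*}
Xe_i=x_if_i,\quad Xf_i=x_ie_i\quad(i\le p),\qquad Xf_j=0\quad(j>p).
\end{align*}
In particular $X(e_i\pm f_i)=\pm x_i(e_i\pm f_i)$. For $H\in\fp$ and $k\in K$ we put
\begin{align*}
H^k=kHk^{-1},\qquad \fp_H=\{Z\in\fp\colon HZ=ZH\}.
\end{align*}

\noindent{\bf Eligible pairs.}
Every element of $\fa$ is $K$-conjugate to a unique element of $\overline{\fa^+}=\{x_1\ge\dots\ge x_p\ge0\}$, which has the same orbital measure. We therefore take $X,Y\in\overline{\fa^+}$ from now on, with coordinates $x_i$ and $y_i$.

\begin{definition}[\cite{GS13}]\label{defEligible}
Let $u$ be the number of zero coordinates of $X$, and let $s$ be the largest multiplicity of a nonzero coordinate ($s=0$ if $X=0$). Let $v$ and $t$ be the corresponding numbers for $Y$. The pair $X,Y$ is \emph{eligible} if
\begin{align*}
\max(s,2u)+\max(t,2v)\le2p.
\end{align*}
\end{definition}

Let $n=p-u$. The range of $X$ is spanned by $e_1,\dots,e_n,f_1,\dots,f_n$, and its kernel by the other basis vectors. Eligibility consists of four inequalities. If $u\ge v$, the two that involve $s$ always hold, because $s+t\le2p$ and $s+2v\le(p-u)+u+v\le2p$. Hence, \emph{for $u\ge v$, the pair is eligible if and only if}
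\begin{align}\label{elig}
t\le2n\quad\text{and}\quad v\le n.
\end{align}

\noindent{\bf Reduction to linear algebra.}
``Almost every'' always refers to Haar measure.

\begin{lemma}\label{generic}
Let $L_k$ be a linear map between two fixed finite-dimensional real vector spaces, depending analytically on $k\in K^l$. If $L_k$ is injective for one $k$, then it is injective for almost every $k$.
\end{lemma}

\begin{proof}
Some maximal minor of $L_k$ is a nonzero analytic function on the connected manifold $K^l$. Its zero set is null.
\end{proof}

\begin{proposition}\label{criterion}
Let $X_1,\dots,X_l\in\fa$. If there are $K$-conjugates $H_j$ of the $X_j$ such that $\fp_{H_1}\cap\dots\cap\fp_{H_l}=0$, then $\orb{X_1}\star\dots\star\orb{X_l}$ is absolutely continuous. Otherwise it is singular.
\end{proposition}

\begin{proof}
The convolution is the image of the Haar measure of $K^{l+1}$ under
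\begin{align*}
T(k_0,\dots,k_l)=k_0e^{X_1}k_1\cdots e^{X_l}k_l.
\end{align*}
Put $H_j=\Ad(k_0\cdots k_{j-1})X_j$; every tuple of conjugates arises in this way. Put also $g_0=I$ and $g_j=e^{H_1}\cdots e^{H_j}$, so that $k_0e^{X_1}k_1\cdots e^{X_j}k_j\in g_jK$. Varying one $k_j$ at a time, we see that the range of $dT$, translated on the right to the identity, is $\sum_{j=0}^l\Ad(g_j)\fk$.

For the inner product $\operatorname{Re}\tr(AB^*)$ on $\fg$, we have $\fk^\perp=\fp$, and $\ad H$ is self-adjoint when $H\in\fp$. Thus $Z\in\fg$ is orthogonal to the range if and only if
\begin{align*}
Z\in\fp\quad\text{and}\quad e^{\ad H_j}\cdots e^{\ad H_1}Z\in\fp\quad(1\le j\le l).
\end{align*}
For $H,Z\in\fp$, the $\fk$-component of $e^{\ad H}Z$ is $\sinh(\ad H)Z$. By self-adjointness it vanishes exactly when $[H,Z]=0$, and then $e^{\ad H}Z=Z$. Taking $j=1,\dots,l$ in turn, we find that the orthogonal complement of the range is $\bigcap_j\fp_{H_j}$.

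If this intersection is never zero, the image of $T$ is null by Sard's theorem, and the measure is singular. If it is zero at one point, Lemma~\ref{generic} applied to $Z\mapsto([H_j,Z])_j$ on $\fp$ shows that $T$ is a submersion on an open set of full measure. A submersion is locally a projection, so the preimage under $T$ of a null set is null.
\end{proof}

For two factors, simultaneous conjugation lets us keep $X$ fixed. The question is then whether $\fp_X\cap\fp_{Y^k}=0$ for some $k\in K$. This condition is symmetric in $X$ and $Y$.

\section{Necessity of eligibility}

\begin{proposition}\label{Necessary}
If $t>2n$ or $v>n$, then $\fp_X\cap\fp_{Y^k}\ne0$ for every $k\in K$.
\end{proposition}

\begin{proof}
We have $\ker X=N^+\oplus N^-$, where $N^\pm$ has codimension at most $n$ in $E^\pm$. We claim that there are nonzero vectors $a\in N^+$, $b\in N^-$ and a real number $\lambda$ with
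\begin{align}\label{ab}
Y^ka=\lambda b,\qquad Y^kb=\lambda a.
\end{align}
If $t>2n$, take an eigenspace of $Y^k$ of dimension $t$, with eigenvalue $\lambda>0$. It contains a nonzero vector $a+b\in N^+\oplus N^-$. Comparing components gives (\ref{ab}), which shows that neither $a$ nor $b$ is zero. If $v>n$, note that $\ker Y^k$ meets $E^+$ in dimension $v$ and $E^-$ in dimension $v+q-p$. It therefore contains nonzero vectors $a\in N^+$ and $b\in N^-$, and we take $\lambda=0$.

Now $Z=ab^*+ba^*$ is a nonzero element of $\fp$, and
\[
XZ=0=ZX,\qquad Y^kZ=\lambda(aa^*+bb^*)=ZY^k.\qedhere
\]
\end{proof}

\section{Sufficiency of eligibility}

The first lemma is where we use $q>p$. The shift in its proof is modelled on Kronecker's singular pencil, formed by the matrices $[\,I\ \,0\,]$ and $[\,0\ \,I\,]$ \cite[Chapter XII]{Gantmacher}.

\begin{lemma}\label{shift}
Suppose that $u\ge v$. For almost every $k\in K$, every $Z\in\fp_X\cap\fp_{Y^k}$ satisfies $XZ=0$.
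\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $P$ be the orthogonal projection onto the range $R=\operatorname{span}(e_1,\dots,e_n,f_1,\dots,f_n)$ of $X$. On the real vector space $\{W\in\fp_X\colon W=PWP\}$, which does not depend on $k$, define
\begin{align*}
L_k(W)=\bigl(\,[W,\,PY^kP],\ [W,\,P(Y^k)^2P]\,\bigr).
\end{align*}
Any $Z\in\fp_X\cap\fp_{Y^k}$ commutes with $P$, because $P$ is a real polynomial in $X$. So $PZ=PZP\in\fp$, and both $P$ and $Z$ commute with $X$, $PY^kP$ and $P(Y^k)^2P$. Hence $PZ\in\ker L_k$. If $L_k$ is injective, it follows that $XZ=XPZ=0$. By Lemma~\ref{generic}, it remains to find one $k$ for which $L_k$ is injective.

Let $k$ fix every $e_i$ and shift the $f_j$: $kf_j=f_{j+1}$ for $j<q$, and $kf_q=\pm f_1$. Since $q>p$,
\begin{align*}
Y^kf_1=0,\qquad Y^ke_i=y_if_{i+1},\qquad Y^kf_{i+1}=y_ie_i\qquad(i\le p).
\end{align*}
Since $u\ge v$, the numbers $y_1,\dots,y_n$ are nonzero. Thus $(Y^k)^2$ is diagonal, and the kernel of its restriction to $R$ is the line spanned by $f_1$.

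Let $W\in\ker L_k$. Then $W$ preserves $R$ and commutes with this restriction, so it preserves that line. But $Wf_1\in E^+$, and therefore $Wf_1=0$. The kernel of $W$ is stable under $X$ and under $C=PY^kP$. In the chain
\begin{align*}
f_1\xrightarrow{\ X\ }e_1\xrightarrow{\ C\ }f_2\xrightarrow{\ X\ }e_2\xrightarrow{\ C\ }\cdots\xrightarrow{\ C\ }f_n\xrightarrow{\ X\ }e_n,
\end{align*}
each vector is sent to a nonzero multiple of the next. So $W$ vanishes on $R$, and $W=WP=0$.
\end{proof}

The second lemma is where we use eligibility.

\begin{lemma}\label{reverse}
Suppose that $t\le2n$ and $v\le n$. For almost every $k\in K$, the only $Z\in\fp_{Y^k}$ with $XZ=0$ is $Z=0$.
\end{lemma}

\begin{proof}
Let $U$ be either $E^+\cap\ker Y$ or an eigenspace of $Y$ for a nonzero eigenvalue. We claim that $X$ is injective on $kU$ for almost every $k$. By Lemma~\ref{generic}, applied to $w\mapsto Xkw$ on $U$, it suffices to find one $k$ for each $U$.

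The space $E^+\cap\ker Y$ is spanned by $v\le n$ of the $e_i$, and we let $k$ move them, up to signs, to $e_1,\dots,e_v$. An eigenspace $U$ for a nonzero eigenvalue is spanned by $m\le t$ vectors $e_i\pm f_i$ with distinct indices $i$. We let $k$ put these $e_i$ in the first $m$ places, and these $f_i$ in the first $m$ places \emph{in reverse order}. Then $kU$ has a basis $e_j\pm f_{m+1-j}$, $1\le j\le m$, which $X$ sends to the mutually orthogonal vectors
\begin{align*}
x_jf_j\pm x_{m+1-j}\,e_{m+1-j}.
\end{align*}
None of them is zero, since $m\le2n$ forces $j\le n$ or $m+1-j\le n$. The claim follows.

There are finitely many spaces $U$, so almost every $k$ serves for all of them. Fix such a $k$, and let $Z\in\fp_{Y^k}$ satisfy $XZ=0$. The matrix $Z$ maps each eigenspace of $Y^k$ into itself, and it maps $E^-\cap\ker Y^k$ into $E^+\cap\ker Y^k$. By the claim, $Z$ vanishes on the eigenspaces with nonzero eigenvalue and on $E^-\cap\ker Y^k$. The sum of these subspaces is $(E^+\cap\ker Y^k)^\perp$, which contains $E^-$. So the block $B$ of $Z$ is zero, and $Z=0$.
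\end{proof}

\begin{theorem}[Graczyk--Sawyer \cite{GS13}]\label{Main}
Let $q>p$, let $G$ be $\SO_0(p,q)$, $\SU(p,q)$ or $\Symp(p,q)$, and let $X,Y\in\fa$. If $X$ and $Y$ are eligible, then $\fp_X\cap\fp_{Y^k}=0$ for almost every $k\in K$, and $\orb{X}\star\orb{Y}$ is absolutely continuous. If they are not eligible, then $\orb{X}\star\orb{Y}$ is singular.
\end{theorem}

\begin{proof}
By conjugation and symmetry we may assume that $X,Y\in\overline{\fa^+}$ and $u\ge v$. Eligibility is then condition (\ref{elig}). If it holds, Lemmas~\ref{shift} and~\ref{reverse} together give $\fp_X\cap\fp_{Y^k}=0$ for almost every $k$. If it fails, this intersection is never zero, by Proposition~\ref{Necessary}. In both cases Proposition~\ref{criterion} concludes the proof.
\end{proof}

\begin{remark}
In \cite{GS13} the sufficiency is stated as $V_X+\Ad(k)V_Y=\fp$ for some $k$. Here $V_X$ is spanned by the vectors $X_\alpha-\theta X_\alpha$, where $\theta$ is the Cartan involution and $X_\alpha$ is a root vector with $\alpha(X)\ne0$. Theorem~\ref{Main} contains this statement. Indeed, the self-adjoint operator $(\ad X)^2$ on $\fp$ kills $\fa$ and multiplies $X_\alpha-\theta X_\alpha$ by $\alpha(X)^2$. Its range is $V_X$ and its kernel is $\fp_X$. Hence the orthogonal complement of $V_X+\Ad(k)V_Y$ in $\fp$ is $\fp_X\cap\fp_{Y^k}$.
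\end{remark}

\begin{example}\label{ex}
Take $p=4$, $q=5$, $X=(1,1,0,0)$ and $Y=(1,1,1,1)$. This pair is on the boundary of eligibility, with $t=2n=4$. In Lemma~\ref{shift}, the space $R$ has the basis $f_1,e_1,f_2,e_2$, on which $(Y^k)^2$ acts as $\diag[0,1,1,1]$. So $W$ kills $f_1$, and then $e_1$, $f_2$ and $e_2$ in turn. In Lemma~\ref{reverse}, the eigenspace of $Y$ for the eigenvalue $1$ is moved to the span of
\begin{align*}
e_1+f_4,\quad e_2+f_3,\quad e_3+f_2,\quad e_4+f_1,
\end{align*}
and $X$ sends these vectors to $f_1,f_2,e_2,e_1$. If we replace $X$ by $(1,0,0,0)$, its rank drops to $2$. Its kernel then meets this eigenspace in every position, and the density no longer exists.
\end{example}

\section{Applications}\label{appl}

We now consider several factors and obtain, for our spaces, a form of the characterization due to Gupta and Hare \cite{GH}. By Proposition~\ref{criterion} the order of the factors is irrelevant, so we may put an element of largest rank last.

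\begin{theorem}\label{several}
Let $X_1,\dots,X_l,Y\in\overline{\fa^+}$, with $t$ and $v$ attached to $Y$ as before. Suppose that $X_j$ has $n_j\le p-v$ nonzero coordinates. Then $\orb{X_1}\star\dots\star\orb{X_l}\star\orb{Y}$ is absolutely continuous if and only if
\begin{align*}
\max(t,2v)\le2(n_1+\dots+n_l).
\end{align*}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{criterion}, keeping $Y$ fixed and writing $H_j=\Ad(k_j)X_j$. The common kernel of the $H_j$ has the form $N^+\oplus N^-$, where $N^\pm$ has codimension at most $\sum n_j$ in $E^\pm$. If the inequality fails, the proof of Proposition~\ref{Necessary} gives a nonzero $Z\in\fp_Y$ with $H_jZ=0=ZH_j$ for all $j$. So the measure is singular.

Suppose that the inequality holds. Choose $X\in\overline{\fa^+}$ with $n=\min(p,\sum n_j)$ nonzero coordinates. Then (\ref{elig}) holds. By Lemma~\ref{reverse}, there is a conjugate $X'$ of $X$ such that $Z\mapsto X'Z$ is injective on $\fp_Y$. Permute the coordinates of each $X_j$ so that their supports have union $\{1,\dots,n\}$, and then apply the conjugation that takes $X$ to $X'$. This gives conjugates $H_j$ with common kernel $\ker X'$. Thus $Z\mapsto(H_jZ)_j$ is injective on $\fp_Y$ for one tuple $(k_1,\dots,k_l)$, and hence for almost every tuple.

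On the other hand, apply Lemma~\ref{shift} to $X_j$ and $Y$ with $k=k_j^{-1}$. It shows that, for almost every $k_j$, every $Z\in\fp_{H_j}\cap\fp_Y$ satisfies $H_jZ=0$. Therefore $\fp_{H_1}\cap\dots\cap\fp_{H_l}\cap\fp_Y=0$ for almost every tuple.
\end{proof}

\begin{cor}
Let $X\in\fa$ have $n$ nonzero coordinates and let $l\ge2$. Then $(\orb{X})^{\star l}$ is absolutely continuous if and only if $l\,n\ge p$.
\end{cor}

\begin{proof}
The condition of Theorem~\ref{several} reads $\max(s,2(p-n))\le2(l-1)n$, and $s\le n$.
\end{proof}

A single orbital measure is singular, since $\fp_X\supset\fa$. So for $p\ge2$ the least exponent that works for every $X\ne0$ is $p$, as was first shown in \cite{GS13}.

\section{Conclusion}

The proof separates the two hypotheses of the theorem. Eligibility compares the rank of $X$ with the multiplicities of the eigenvalues of $Y$. The inequality $q>p$ supplies the vector $f_1\in\ker Y^k$ at which the chain in Lemma~\ref{shift} starts. When $q=p$ such a vector need not exist, and the criterion can fail: the pair $(1,1,0,0)$, $(1,1,1,1)$ of Example~\ref{ex} has no density on $\SO_0(4,4)$ \cite{GS14}. It would be interesting to know whether a variant of Lemma~\ref{shift} explains all the exceptions for $q=p$ listed in \cite{GS14,GH}.

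\end{document}
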